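\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}

\title{The Simplicity of the Second Dirichlet Eigenvalue on\\
Non-equilateral Triangles: A Proof without Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short analytic proof that the second Dirichlet eigenvalue
of a non-equilateral triangle is simple. The statement was conjectured by
Laugesen and Siudeja and proved by Endo and Liu with computer assistance. We
deduce it from a stronger one: the nodal line of a second eigenfunction can
reach a vertex only if the two sides at that vertex are equal. The proof
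combines Rellich's identity with a count of boundary zeros and treats all
triangles at once.
\end{abstract}

\section{Introduction}

The multiplicity of a Dirichlet eigenvalue can rarely be read off from the
shape of the domain, even when the domain is a triangle. The right isosceles
triangle with unit legs has $\lambda_2=10\pi^2<13\pi^2=\lambda_3$, while the
equilateral triangle with unit sides has $\lambda_2=\lambda_3=112\pi^2/9$.
Higher in the spectrum, Berry and Wilkinson \cite{BW} found double eigenvalues
numerically on triangles with no symmetry at all. Laugesen and Siudeja
predicted that no such accident happens to $\lambda_2$.

\begin{conj}[Conjecture 6.47 of \cite{LS}]\label{conj}
Among triangles, only the equilateral ones satisfy $\lambda_2=\lambda_3$.
\end{conj}

Endo and Liu proved the conjecture in two papers. In \cite{EL1} they treat
thin triangles by comparison with one-dimensional Schr\"odinger operators. In
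\cite{EL2} they enclose difference quotients of eigenvalues near the
equilateral triangle, and cover the remaining shapes by a fine grid of finite
element bounds. Each of the three regimes requires verified computation, and
we know of no other proof. The present paper proves their theorem by hand,
independently of \cite{EL1,EL2}.

\begin{theorem}\label{thm:main}
If a triangle $T$ is not equilateral, then its second Dirichlet eigenvalue is
simple.
\end{theorem}

We obtain it from a result on the \emph{nodal line} of an eigenfunction $u$,
by which we mean the closure of $\{x\in T:u(x)=0\}$.

\begin{theorem}\label{thm:vertex}
If the nodal line of some second Dirichlet eigenfunction of a triangle $ABC$
contains the vertex $A$, then $|AB|=|AC|$.
\end{theorem}

To explain the method, fix $A$ and $C$, and let $B$ move away from $A$ along a
ray. We compare the signs of the second eigenfunction near $A$ and near $C$.
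Whenever the eigenvalue is multiple, or the nodal line reaches $A$ or $C$,
these two signs turn out to switch from opposite to equal. They can never
switch back, so this happens at most once. On the other hand, every shape with
$|AB|\ne|AC|$ occurs twice in the family, the second time as a mirror image.

Several ingredients come from earlier work. Lin \cite{Lin} combined Rellich's
identity \cite{Rellich} with nodal arguments to show that $\lambda_2$ has
multiplicity at most two on convex domains; see \cite{CLZ} for a recent
extension of this bound to simply connected domains. That a Rellich identity
holds separately on each side of a triangle is due to Christianson \cite{Chr};
see also \cite{Metras}. The use of the nodal domains of $u_x$ and $u_x+tu$ in
Lemma~\ref{lem:pattern} is adapted from the work of Payne \cite{Payne} and
Melas \cite{Melas} on the nodal line conjecture. Judge and Mondal \cite{JM}
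followed Bessel coefficients at the vertices along paths of triangles in the
Neumann problem. Extracting such a coefficient by means of a singular solution
is a classical device \cite{MP}.

Two features keep the proof short.
\begin{enumerate}
\item[(a)] No eigenvalue is estimated. The only inequality needed is the sign
of one boundary integral (Theorem~\ref{thm:sign}), and it is found by counting
zeros.
\item[(b)] This sign is the same for all shapes. Thin triangles and nearly
equilateral triangles therefore need no separate treatment.
\end{enumerate}

Section~\ref{sec:pre} collects standard facts. Section~\ref{sec:main}
determines the sign of the boundary integral, and Section~\ref{sec:proof}
deduces Theorems~\ref{thm:vertex} and~\ref{thm:main}.

\section{Preliminary}\label{sec:pre}

Let $T$ be an open triangle. Its sides are understood to be open segments, and
all functions are real. We write $\lambda=k^2=\lambda_2(T)$ with $k>0$, let
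$E$ be the eigenspace of $\lambda$, and put $\cL=\Delta+\lambda$. The inner
product of $L^2(T)$ is $(\cdot,\cdot)$, and $w_n$ is the outward normal
derivative of $w$.

Since $T$ is convex, every $w\in H^1_0(T)$ with $\Delta w\in L^2(T)$ lies in
$H^2(T)$ \cite[Theorem 3.2.1.2]{Grisvard}. For such $w$, and for $h\in H^1(T)$
with $\Delta h\in L^2(T)$, Green's formula reads
\begin{equation}\label{eq:green}
\int_{\partial T}h\,w_n=(h,\cL w)-(\cL h,w).
\end{equation}

\paragraph{Expansion at a boundary point.}
Let $P\in\partial T$ have interior angle $\omega\in(0,\pi]$, and set
$\nu=\pi/\omega$. Thus $\nu=1$ on a side and $\nu>1$ at a vertex. Take polar
coordinates $(r,\theta)$ at $P$ with $0<\theta<\omega$ in $T$. Suppose that,
near $P$, a function $w\not\equiv0$ is in $H^1$, solves $\cL w=0$, and
vanishes on $\partial T$. Separation of variables gives
\begin{equation}\label{eq:exp}
w=\sum_{j\ge1}c_jJ_{j\nu}(kr)\sin j\nu\theta
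 =c\,r^{m\nu}\sin m\nu\theta+o(r^{m\nu}),\qquad c\neq0,
\end{equation}
where $c_m$ is the first nonzero coefficient. Both expressions may be
differentiated. We put
\[
N_P(w):=m-1,
\]
which is the number of nodal arcs ending at $P$. If $N_P(w)=0$, then $w$ has a
strict sign in $T$ near $P$. If $P$ lies on a side, then $N_P(w)\ge1$ exactly
when $w_n(P)=0$, and $w_n$ changes sign at $P$ when $N_P(w)=1$. The expansion
also shows that eigenfunctions belong to $C^1(\overline T)$ and have zero
gradient at the vertices.

At a vertex $V$, and for small $r$, write
$\widehat h(r):=\int_0^\omega h(r,\theta)\sin\nu\theta\,d\theta$. The
\emph{vertex coefficient} $a_V(u)$ of an eigenfunction $u$ with eigenvalue
$k^2$ is defined by
\begin{equation}\label{eq:coef}
\widehat u(r)=a_V(u)\,J_\nu(kr).
\end{equation}
It is linear in $u$ and does not depend on the side from which $\theta$ is
measured. If $a_V(u)\ne0$, then $u$ has the sign of $a_V(u)$ near $V$. If
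$a_V(u)=0$, then $V$ lies on the nodal line and
\begin{equation}\label{eq:decay}
|\nabla^ju|=O(r^{2\nu-j})\qquad(j=0,1,2).
\end{equation}

\paragraph{Nodal domains.}
A nodal domain of $w$ is a component $D$ of $\{x\in T:w(x)\neq0\}$. We call it
\emph{admissible} if $w|_D\in H^1_0(D)$. This is the case whenever
$w\in H^1(D)\cap C(\overline D)$ and $w=0$ on $\partial D$, with no regularity
assumption on $D$ \cite[Theorem 9.17 and Remark 19]{Brezis}. The next lemma is
Courant's argument.

\begin{lemma}\label{lem:courant}
If $\cL w=0$ in $T$ and $w$ has two admissible nodal domains, then it has no
third nodal domain. In particular, a second eigenfunction has at most two
nodal domains.
\end{lemma}

\begin{proof}
Let $D_1,D_2$ be admissible. Every combination $v$ of $w1_{D_1}$ and
$w1_{D_2}$ lies in $H^1_0(T)$ and satisfies $\|\nabla v\|^2=\lambda\|v\|^2$.
Some such $v\ne0$ is orthogonal to the first eigenfunction, and then $v\in E$
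by the variational principle. Being analytic, $v$ cannot vanish on a third
nodal domain.
\end{proof}

\begin{lemma}\label{lem:count}
Let $w\not\equiv0$ solve $\cL w=0$ in $T$ and have at most two nodal domains.
Then $\sum_PN_P(w)\le2$, where $P$ runs over the boundary points at which
\eqref{eq:exp} applies.
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, there are $N_P(w)+1$ short segments from $P$ into $T$ on
which $w$ has alternating signs. If the sum were at least three, then going
around $\partial T$ we would find four segments, disjoint in $T$, with signs
$+,-,+,-$ in cyclic order. The sets $\{w>0\}$ and $\{w<0\}$ would be the two
nodal domains. Join the two positive segments within $\{w>0\}$. By the Jordan
curve theorem the resulting curve separates the two negative segments in $T$,
although $\{w<0\}$ is connected.
\end{proof}

\paragraph{Perturbation of the triangle.}
Fix $\alpha\in(0,\pi)$, two points $A\neq C$, and a ray from $A$ making the
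angle $\alpha$ with $AC$. For $\gamma\in(0,\pi-\alpha)$, let $T_\gamma$ be the
triangle $ABC$ that has $B$ on this ray and the angle $\gamma$ at $C$. Fix
$\gamma_0$, put $T=T_{\gamma_0}$, and let $\Phi_\gamma:T\to T_\gamma$ be the
affine bijection fixing $A$ and $C$. Pulled back by $\Phi_\gamma$, the
Dirichlet forms have the common domain $H^1_0(T)$ and constant coefficients
that are analytic in $\gamma$. The Rellich--Kato theorem
\cite[Chapter VII, \S\S3--4]{Kato} therefore gives the following.

\begin{lemma}\label{lem:kato}
Let $d=\dim E$. For $\gamma$ near $\gamma_0$, the eigenvalues
$\lambda_2(T_\gamma),\dots,\lambda_{d+1}(T_\gamma)$ can be relabelled as
analytic functions $\Lambda_1(\gamma),\dots,\Lambda_d(\gamma)$. They have
orthonormal eigenfunctions $u_{i,\gamma}$ such that
$\gamma\mapsto u_{i,\gamma}\circ\Phi_\gamma\in H^1_0(T)$ is analytic.
\end{lemma}

Let $(\Lambda(\gamma),u_\gamma)$ be one of these branches, and put
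$u=u_{\gamma_0}$. By elliptic regularity, $u_\gamma(x)$ is smooth in
$(\gamma,x)$ up to the sides, away from the vertices. Taking one small $r$ in
\eqref{eq:coef} shows that $a_A(u_\gamma)$ and $a_C(u_\gamma)$ are smooth in
$\gamma$.

A dot will denote $\partial_\gamma$ at $\gamma_0$, with $x$ fixed. Since
$u\in H^2(T)$, the function
$\dot u=\partial_\gamma(u_\gamma\circ\Phi_\gamma)|_{\gamma_0}
-\dot\Phi\cdot\nabla u$ lies in $H^1(T)$. The side $BC$ rotates outward about
$C$, so its normal velocity is $\rho(x):=|x-C|$. Differentiating the equation
and the boundary condition gives
\begin{equation}\label{eq:udot}
\cL\dot u=-\dot\Lambda u\ \text{ in }T,\qquad
\dot u=-\rho\,u_n\ \text{ on }BC,\qquad
\dot u=0\ \text{ on }AB\cup AC.
\end{equation}
Define
\[
M(u,v):=\int_{BC}\rho\,u_nv_n.
\]
Then \eqref{eq:green} with $h=\dot u$ yields Hadamard's formula, in the form
that covers multiple eigenvalues (cf.\ \cite{Rousselet}):
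\begin{equation}\label{eq:hadamard}
M(u,v)=-\dot\Lambda\cdot(u,v)\qquad\text{for all }v\in E.
\end{equation}

\section{Main theories}\label{sec:main}

Throughout this section, $V$ is a vertex of $T$, and $u\in E\setminus\{0\}$
satisfies $a_V(u)=0$. Polar coordinates are centred at $V$. We pair $u$ with a
second solution $z$ of $\cL z=0$ and determine the signs of $u_n$ and $z_n$ on
the whole boundary.

\subsection{The companion function and Rellich's identity}

If $\dim E\ge2$, a \emph{companion} of $u$ is any nonzero $z\in E$ orthogonal
to $u$.

If $\dim E=1$, we use a solution that is singular at $V$ instead. Let
$Z(r)=-Y_\nu(kr)$, where $Y_\nu$ is the Bessel function of the second kind. As
$r\to0$, $Z(r)$ is asymptotic to a positive multiple of $r^{-\nu}$, and
$Z'(r)=O(r^{-\nu-1})$. Take a smooth cutoff $\chi(r)$ that has small support
and equals $1$ near $0$, and put
\[
s=\chi(r)Z(r)\sin\nu\theta .
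\]
The function $\cL s$ is smooth and vanishes near $V$. Both $s$ and $\cL s$ are
radial multiples of $\sin\nu\theta$, and $\widehat u\equiv0$. Hence $us$ and
$u\,\cL s$ have zero integral over each arc $r=\text{const}$. By the Fredholm
alternative there is $w\in H^1_0(T)$ with $\cL w=-\cL s$ and $(w,u)=0$. In
this case the \emph{companion} of $u$ is
\[
z:=s+w.
\]
It solves $\cL z=0$ in $T$ and vanishes on $\partial T\setminus\{V\}$. By
\eqref{eq:exp} we have $w=O(r^\nu\sin\nu\theta)$, so $z>0$ in $T$ near $V$.
Thus one nodal domain of $z$ contains all points of $T$ near $V$, and all the
others are admissible.

In both cases, Lemma~\ref{lem:courant} shows that \emph{a companion has at
most two nodal domains}. For the singular companion, Green's formula acquires
a term from the vertex.

\begin{lemma}\label{lem:pole}
Suppose $\dim E=1$. Let $h\in H^1(T)$ be smooth on $\overline T$ away from the
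vertices, and let $\cL h$ be a constant multiple of $u$. Assume that, for some
$\kappa\in\mathbb R$,
\[
\widehat h(r)=\kappa J_\nu(kr)+e(r),\qquad |e(r)|+r|e'(r)|=O(r^{2\nu-1}).
\]
Then
\[
\lim_{\varepsilon\to0}\int_{\partial T\cap\{r>\varepsilon\}}h\,z_n
=-\frac{2\kappa}{\pi}.
\]
\end{lemma}

\begin{proof}
Since $(u,w)=0$, formula \eqref{eq:green} gives
$\int_{\partial T}h\,w_n=-(h,\cL s)$. Next apply Green's formula to $h$ and
$s$ on $T\cap\{r>\varepsilon\}$, where $s\,\cL h$ has zero integral. For small
$\varepsilon$ this gives
\[
\int_{\partial T\cap\{r>\varepsilon\}}h\,s_n
=(h,\cL s)+\varepsilon\bigl(\widehat h\,Z'-\widehat h'Z\bigr)(\varepsilon).
\]
By the Wronskian identity
$J_\nu(x)Y_\nu'(x)-J_\nu'(x)Y_\nu(x)=2/(\pi x)$, the last term equals
$-2\kappa/\pi+O(\varepsilon^{\nu-1})$. Add the two formulas and use $\nu>1$.
\end{proof}

\begin{lemma}\label{lem:rellich}
For every companion $z$ of $u$ and every side $S$ of $T$, we have
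$\int_Su_nz_n=0$.
\end{lemma}

\begin{proof}
The integral converges absolutely, because $u_nz_n=O(r^{\nu-2})$ by
\eqref{eq:decay}. Let $Q$ be the vertex opposite $S$, and put
$h=(x-Q)\cdot\nabla u\in H^1(T)$. Then $\cL h=-2\lambda u$. On the two sides
at $Q$ we have $h=0$. On $S$ we have $h=Hu_n$, where $H>0$ is the altitude
from $Q$. It therefore suffices to show that $\int_{\partial T}h\,z_n=0$.

If $\dim E\ge2$, this follows from \eqref{eq:green} and $(u,z)=0$. If
$\dim E=1$, it follows from Lemma~\ref{lem:pole}, which applies with
$\kappa=0$ by \eqref{eq:decay}.
\end{proof}

\subsection{Signs on the boundary}

\begin{lemma}\label{lem:pattern}
Let $z$ be a companion of $u$.
\begin{description}
\item[(i)] $N_V(u)=1$, and the coefficients of $u$ at the other two vertices
are nonzero. The function $z$ has a strict sign near each vertex.
\item[(ii)] On each side, $u_nz_n$ has exactly one zero. Exactly one of the
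two factors vanishes there, and it changes sign.
\item[(iii)] The vanishing factor is $u_n$ on the side opposite $V$, and $z_n$
on the two sides at $V$.
\end{description}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count},
\[
\sum_PN_P(u)\le2,\qquad\sum_PN_P(z)\le2,
\]
where $V$ is omitted from the second sum if $z$ is singular. By
Lemma~\ref{lem:rellich}, each of the three sides contains a zero of $u_nz_n$,
and so contributes at least $1$ to the total of the two sums. The term
$N_V(u)$ contributes at least $1$ more. Hence each of these four contributions
equals $1$, there are no others, and both sums equal $2$. This proves (i) and
(ii). It also shows that $u_n$ has exactly one zero $P$ on the sides. For
(iii), we must show that $P$ lies on the side opposite $V$.

Suppose instead that $P$ lies on a side at $V$. Choose coordinates $(x,y)$ so
that $V$ is the origin, this side lies on the positive $x$-axis, and
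$T\subset\{y>0\}$. Let $S_-$ be the other side at $V$, and let $S_+$ be the
side opposite $V$. Replacing $u$ by $-u$ if necessary, we have $u_n<0$ between
$V$ and $P$, and $u_n>0$ at all other points of the sides except $P$. For
$t\in\mathbb R$ put
\[
\psi_t=u_x+tu\in H^1(T)\cap C(\overline T),\qquad\text{so that }\cL\psi_t=0.
\]
On the sides, $\psi_t$ equals $u_n$ times the $x$-component of the outward
normal. So $\psi_t$ is positive on $S_+$, negative on $S_-$, and zero on the
rest of $\partial T$.

At $V$, the leading terms of $u$ and $u_x$ are positive multiples of
$r^{2\nu}\sin2\nu\theta$ and $r^{2\nu-1}\sin(2\nu-1)\theta$. Let $\sigma_+$ be
a short segment from $V$ in a direction
$\theta\in\bigl(\frac{\pi}{2\nu},\frac{\pi}{2\nu-1}\bigr)$. At $P=(x_P,0)$,
the leading term of $u$ is a negative multiple of $(x-x_P)y$. Let $\sigma_-$
be a short segment from $P$ in the direction $(1,1)$. Apart from the initial
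points,
\begin{equation}\label{eq:segments}
u<0\quad\text{and}\quad\pm u_x>0\quad\text{on }\sigma_\pm,
\qquad\text{and }u/u_x\to0\text{ at the initial point.}
\end{equation}
Call a path a \emph{$\pm$-path} if it begins with an initial piece of
$\sigma_\pm$, continues in $T$, and ends at a point of $S_\pm$. Let $I_\pm$ be
the set of $t$ such that $\pm\psi_t>0$ on some $\pm$-path, apart from its
initial point. These two sets have the following properties.
\begin{itemize}
\item \emph{They are open.} Near the initial point the inequality survives a
small change of $t$ by \eqref{eq:segments}, and the rest of the path is
compact.
\item \emph{They are disjoint.} The boundary passes through $V,P,S_+,S_-$ in
this cyclic order, so every $+$-path meets every $-$-path in $T$.
\item \emph{They are nonempty.} Since $\{u<0\}$ is connected, there is a
$\pm$-path with $u<0$ except at its two ends. Near both ends $\pm u_x>0$, and
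on the remaining compact part $u$ is bounded away from zero. Hence
$t\in I_\pm$ when $\mp t$ is large.
\end{itemize}
As $\mathbb R$ is connected, some $t$ belongs to neither set. By
\eqref{eq:segments}, an initial piece of $\sigma_\pm$ lies in a nodal domain
$D_\pm$ of this $\psi_t$, on which $\pm\psi_t>0$. If $\overline{D_\pm}$
contained a point of $S_\pm$, then $D_\pm$ would contain a half-disc about
that point, and $t$ would belong to $I_\pm$. Therefore $\psi_t=0$ on
$\partial D_\pm$, and both $D_+$ and $D_-$ are admissible. But $\psi_t$ has a
third nodal domain adjoining $S_+$. This contradicts Lemma~\ref{lem:courant}.
\end{proof}

We can now find the sign of $M(u,z)=\int_{BC}\rho\,u_nz_n$.

\begin{theorem}\label{thm:sign}
Let $T=ABC$ and $\{V,W\}=\{A,C\}$. Let $u\in E\setminus\{0\}$ satisfy
$a_V(u)=0$, and let $z$ be a companion of $u$ that is positive near $V$. Then
\[
a_W(u)\,M(u,z)>0.
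\]
\end{theorem}

\begin{proof}
We read the signs from Lemma~\ref{lem:pattern}. Since $a_W(u)\ne0$, we may
assume that $a_W(u)>0$. Then $u$ is positive next to the side $VW$. It changes
sign at $V$, so it is negative next to $VB$, and hence near $B$. The function
$z$ is positive near $V$, and $z_n$ changes sign once on $VB$, so $z$ is also
negative near $B$.

Thus $u_nz_n>0$ on $BC$ near $B$. This product changes sign at its only zero
on $BC$, say at $\rho=\rho_0$, so it has the sign of $\rho-\rho_0$. By
Lemma~\ref{lem:rellich},
\[
M(u,z)=\int_{BC}(\rho-\rho_0)\,u_nz_n>0.\qedhere
\]
\end{proof}

\section{Analytic proof for the simplicity of
\texorpdfstring{$\lambda_2$}{the second eigenvalue}}\label{sec:proof}

\subsection{Preparation}

Fix $\alpha$ and consider the family $T_\gamma$, $0<\gamma<\pi-\alpha$, of
Section~\ref{sec:pre}. Whenever $\lambda_2(T_\gamma)$ is simple, put
\[
f(\gamma):=a_A(u)\,a_C(u),
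\]
where $u$ is an $L^2$-normalized second eigenfunction of $T_\gamma$. The
choice of sign of $u$ does not affect $f$. Define the exceptional set
\[
\Sigma:=\{\gamma:\ a_A(u)\,a_C(u)=0
\text{ for some second eigenfunction $u\neq0$ of }T_\gamma\}.
\]
Since $a_A$ is linear, $\Sigma$ contains every $\gamma$ for which
$\lambda_2(T_\gamma)$ is multiple. So the complement of $\Sigma$ is the set
where $\lambda_2$ is simple and $f\ne0$. This set is open, and $f$ is
continuous on it.

We shall prove that, for each $\gamma_0\in\Sigma$,
\begin{equation}\label{eq:crossing}
\lambda_2(T_\gamma)\text{ is simple and }(\gamma-\gamma_0)f(\gamma)>0
\quad\text{for all $\gamma\neq\gamma_0$ close to }\gamma_0 .
\end{equation}
Put $T=T_{\gamma_0}$. By Lemma~\ref{lem:pattern}(i), the map
$(a_A,a_C):E\to\mathbb R^2$ is injective, so $\dim E\le2$. Steps 1 and 2 prove
\eqref{eq:crossing} for $\dim E=1$ and $\dim E=2$, respectively. Step 3
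deduces the theorems.

\subsection{Step 1: Passing through a simple eigenvalue}

Let $u_\gamma$ be the branch given by Lemma~\ref{lem:kato}, and put
$u=u_{\gamma_0}$. Write $\{A,C\}=\{V,W\}$ with $a_V(u)=0$, and measure
$\theta$ at $V$ from the fixed side $AC$. Definition \eqref{eq:coef} reads
\[
\int_0^{\omega}u_\gamma(r,\theta)\sin\nu\theta\,d\theta
=a_V(u_\gamma)\,J_\nu(kr),
\]
where $\omega$, $\nu$ and $k$ may depend on $\gamma$. Differentiate at
$\gamma_0$. The integrand vanishes at $\theta=\omega$, and $a_V(u)=0$, so
\[
\widehat{\dot u}(r)=\dot a_V\,J_\nu(kr)
-\dot\nu\int_0^\omega u(r,\theta)\,\theta\cos\nu\theta\,d\theta ,
\]
where $\dot a_V$ is the derivative of $a_V(u_\gamma)$. By \eqref{eq:decay},
the last integral is $O(r^{2\nu})$ and its $r$-derivative is $O(r^{2\nu-1})$.
In view of \eqref{eq:udot}, Lemma~\ref{lem:pole} applies to $h=\dot u$ with
$\kappa=\dot a_V$. It gives $M(u,z)=2\dot a_V/\pi$, where $z$ is the singular
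companion of $u$. Hence $f(\gamma_0)=0$ and, by Theorem~\ref{thm:sign},
\[
f'(\gamma_0)=a_W(u)\,\dot a_V=\frac\pi2\,a_W(u)\,M(u,z)>0.
\]
Since $\lambda_2$ stays simple near $\gamma_0$, this proves
\eqref{eq:crossing}.

\subsection{Step 2: Passing through a double eigenvalue}

Let $u_1,u_2$ be the values at $\gamma_0$ of the two branches given by
Lemma~\ref{lem:kato}. By \eqref{eq:hadamard},
$M(u_i,u_j)=-\dot\Lambda_i\delta_{ij}$. Put
\[
p_i=a_A(u_i),\qquad q_i=a_C(u_i),\qquad D=p_1q_2-p_2q_1 .
\]
The injectivity of $(a_A,a_C)$ gives $D\ne0$. We apply Theorem~\ref{thm:sign}
twice, with the following data:
\[
\begin{array}{c|c|c|c|c}
V&u&z&a_W(u)&M(u,z)\\ \hline
\rule{0pt}{13pt}
A&p_1u_2-p_2u_1&p_1u_1+p_2u_2&D&(\dot\Lambda_1-\dot\Lambda_2)\,p_1p_2\\
C&q_1u_2-q_2u_1&q_1u_1+q_2u_2&-D&(\dot\Lambda_1-\dot\Lambda_2)\,q_1q_2
\end{array}
\]
In each row $a_V(u)=0$, $(u,z)=0$ and $a_V(z)>0$, as required. We obtain
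\begin{equation}\label{eq:two}
(\dot\Lambda_1-\dot\Lambda_2)\,D\,p_1p_2>0>
(\dot\Lambda_1-\dot\Lambda_2)\,D\,q_1q_2 .
\end{equation}
In particular $\dot\Lambda_1\neq\dot\Lambda_2$ and $p_1p_2\ne0$. We may
therefore number the branches, and choose their signs, so that
$\dot\Lambda_1<\dot\Lambda_2$ and $p_1,p_2>0$. Then \eqref{eq:two} says that
$D<0$ and $q_1q_2<0$, which forces $q_1>0>q_2$.

Just to the right of $\gamma_0$, the second eigenvalue is simple and equals
$\Lambda_1$, so $f$ has the sign of $p_1q_1>0$. Just to the left, it is simple
and equals $\Lambda_2$, so $f$ has the sign of $p_2q_2<0$. This proves
\eqref{eq:crossing}.

\subsection{Step 3: Comparison with the mirror image}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We first show that, for each $\alpha$, the set $\Sigma$ has at most one point.
It is closed in $(0,\pi-\alpha)$, and its points are isolated by
\eqref{eq:crossing}. If it had more than one point, it would have two
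consecutive points $\gamma_0<\gamma_1$. On $(\gamma_0,\gamma_1)$ the function
$f$ is continuous and has no zero. By \eqref{eq:crossing} it is positive near
$\gamma_0$ and negative near $\gamma_1$, which is impossible.

Now let a triangle have the angles $\alpha,\beta,\gamma$ at $A,B,C$, and
suppose that the nodal line of a second eigenfunction contains $A$. Both
$T_\gamma$ and $T_\beta$ are similar to this triangle, by similarities that
match the vertices named $A$. Hence $\gamma$ and $\beta$ both belong to
$\Sigma$. It follows that $\beta=\gamma$, that is, $|AB|=|AC|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\dim E\ge2$. For each vertex $V$, the linear functional $a_V$
vanishes on some nonzero $u\in E$, and the nodal line of this $u$ contains
$V$. By Theorem~\ref{thm:vertex}, the two sides at each vertex are equal. So
$T$ is equilateral.
\end{proof}

\section{Conclusions}

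When the nodal line of a second eigenfunction reaches a vertex, Rellich's
identity on the three sides accounts for all the remaining boundary zeros that
the eigenfunction and its companion can have. The resulting sign allows at
most one exceptional triangle in each family with a fixed angle, and
reflection forces that triangle to be isosceles. This proves
Conjecture~\ref{conj} for all triangles without numerical input. It also shows
that, on a scalene triangle, the second nodal line avoids all three vertices.

\end{document}
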